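\documentclass[leqno,a4paper,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\dN}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\olu}{\bar{u}}
\newcommand{\olambda}{\bar{\lambda}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\scp}[1]{\langle#1\rangle}

\begin{document}

\title{A short construction of normalized multibump solutions
  for the space periodic NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}
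\maketitle

\begin{abstract}
  Ackermann and Weth showed that distant lattice translates of a fully
  nondegenerate solution of $-\Delta u+V(x)u-f(u)=\lambda u$, with $V$
  periodic, can be glued to a locally unique solution of prescribed
  $L^2$-norm. We give a short and direct proof of this theorem. After
  truncating the bumps, a single commutator estimate provides both the
  uniform invertibility of the linearized problem and the control of
  the nonlinear remainder. No Br\'ezis--Lieb splitting, weak
  convergence or spectral theory is needed. The proof also admits
  critical growth of $f$, and it gives positivity without a sign
  condition on $f$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $N\in\dN$ and $\alpha>0$. We look for weak solutions
$(u,\lambda)\in H^1(\dR^N)\times\dR$ of
\begin{equation*}
  \tag{$P_\alpha$}
  -\Delta u+V(x)u-f(u)=\lambda u,\qquad \abs{u}_2^2=\alpha,
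\end{equation*}
where $V$ is periodic and $\abs{\cdot}_2$ is the norm of $L^2(\dR^N)$.
This problem describes standing waves of mass $\alpha$ for the
nonlinear Schr\"odinger equation. Its solutions are the critical
points, together with their Lagrange multipliers, of
\begin{equation*}
  \Phi(u):=\frac12\int_{\dR^N}(\abs{\nabla u}^2+Vu^2)-\int_{\dR^N}F(u),
  \qquad F(s):=\int_0^sf,
\end{equation*}
on the sphere
$\Sigma_\alpha:=\{u\in H^1(\dR^N)\mid\abs{u}_2^2=\alpha\}$.

When $\lambda$ is fixed and the mass is free, solutions close to a sum
of distant translates of one profile have been studied for a long
time. Angenent~\cite{An} carried the shadowing lemma of dynamical
systems over to elliptic equations, and other constructions can be
found in \cite{CR,AL,Ac}. More recently, Bengel and de Rijk~\cite{BR}
treated general periodic systems on the line. They form an approximate
solution with a partition of unity and invert the linearization by
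means of exponential dichotomies.

For $(P_\alpha)$ such multibump solutions were first obtained by
Ackermann and Weth~\cite{AW}. Liu~\cite{Li} has since adapted their
method to the Choquard equation. See also \cite{HIJ} for existence
results with periodic potentials in the mass-supercritical case. Our
aim is to give a simpler proof of the gluing theorem of \cite{AW}. We
work under the following hypotheses.

\begin{enumerate}[label=(H\arabic*)]
\item\label{h1} $V\in L^\infty(\dR^N)$;
\item\label{h2} $V(\cdot+b)=V$ for all $b\in\dZ^N$;
\item\label{h3} $f\in C^1(\dR)$, $f(0)=f'(0)=0$, and
  $\abs{f'(s)}\le C(1+\abs{s}^{p-2})$ on $\dR$ for some $C>0$ and
  $p\in(2,\infty)$, where $p\le\frac{2N}{N-2}$ if $N\ge3$.
\end{enumerate}
In \cite{AW} it is assumed that $f'(s)=o(\abs{s}^{p-2})$ at infinity,
with $p=\frac{2N}{N-2}$ if $N\ge3$. This implies the bound in
\ref{h3}. The nondegeneracy condition is that of
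\cite[Definition~1.1]{AW}.

\begin{definition}
  \label{def:nondegenerate}
  A critical point $\olu$ of $\Phi$ on one of the spheres, with
  multiplier $\olambda$, is \emph{fully nondegenerate} if
  \begin{equation*}
    -\Delta+V-\olambda-f'(\olu)\colon H^1(\dR^N)\to H^{-1}(\dR^N)
  \end{equation*}
  is bijective and the preimage $z$ of $\olu$ satisfies
  $\int_{\dR^N}z\olu\neq0$.
\end{definition}

We write $\cT_bu:=u(\cdot-b)$ for $b\in\dZ^N$, and
$d(a):=\min_{i\neq j}\abs{a^i-a^j}$ for
$a=(a^1,\dots,a^n)\in(\dZ^N)^n$.

\begin{theorem}[Multibump Solutions]
  \label{thm:main}
  Let \ref{h1}--\ref{h3} hold, let $\alpha>0$ and $n\ge2$, and let
  $\olu$ be a fully nondegenerate critical point of
  $\Phi|_{\Sigma_{\alpha/n}}$ with multiplier $\olambda$. There is
  $\eps_0>0$, and for each $\eps>0$ there is $R_\eps>0$, such that the
  following holds whenever $a\in(\dZ^N)^n$ and $d(a)\ge R_\eps$.
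  \begin{enumerate}[label=\textup{(\alph*)}]
  \item\label{existence} $\Phi|_{\Sigma_\alpha}$ has a critical point
    $u_a$, with multiplier $\lambda_a$, such that
    \begin{equation}
      \label{eq:close}
      \Bigl\lVert u_a-\sum_{i=1}^n\cT_{a^i}\olu\Bigr\rVert_{H^1(\dR^N)}
      \le\eps
      \qquad\text{and}\qquad\abs{\lambda_a-\olambda}\le\eps.
    \end{equation}
  \item\label{uniqueness} If $\eps\le\eps_0$, then $(u_a,\lambda_a)$
    is the only solution of $(P_\alpha)$ that satisfies
    \eqref{eq:close}.
  \item\label{positivity} If $\olu$ is positive, then so is $u_a$.
  \end{enumerate}
\end{theorem}

This contains \cite[Theorem~1.2]{AW}, where \ref{positivity} is proved
under the additional assumptions $f(\olu)\ge0$ and
$f(\olu)\not\equiv0$.

As in \cite{AW}, we apply the contraction principle to the derivative
of the extended Lagrangian, and the issue is a uniform bound for the
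inverse of its Hessian. In \cite{AW} and \cite{Li} this bound is proved
by contradiction: a sequence of approximate null vectors is decomposed
into $n$ weak limits and a remainder, which are eliminated in turn.
That argument rests on Br\'ezis--Lieb splitting of the energy and of
two of its derivatives. Their uniform continuity on bounded sets is
needed as well.

We use instead that $f$ acts locally. We truncate the bumps so that
they do not overlap, and we choose a slowly varying partition of unity
each of whose members meets only one bump. Multiplication by such a
member turns the $n$-bump linearization \emph{exactly} into a one-bump
linearization. So the Hessian of $\Phi$ only has to be continuous at
the point $\olu$, and the inverse can be estimated directly. Likewise,
an elementary identity replaces the analysis of essential spectra in
the proof of positivity.

The tools are classical. Cutoff functions with small gradient are
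familiar from the IMS localization formula \cite[Chapter~3]{CFKS} and
from gluing in gauge theory \cite[Chapter~7]{DK}. The identity just
mentioned is that of Jacobi and Picone, used as in the
Allegretto--Piepenbrink theorem \cite[Chapter~2]{CFKS}. From \cite{AW}
we also take two ideas: the quantity $n\int z\olu$ controls the
variation of the multiplier, and positivity follows by testing with the
negative part. No result of \cite{AW} is used. Our argument does not
cover the nonlocal nonlinearities mentioned in \cite{AW} and treated in
\cite{Li}, and we do not revisit the Morse index and instability
theorems of \cite{AW}.

Section~\ref{sec:preliminaries} contains the standard facts that we
need and a coercivity lemma, which enters only in part
\ref{positivity}. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:gluing}.

\subsection{Notation}

All function spaces are over $\dR^N$. The standard norms of $H^1$, of
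its dual $H^{-1}$ and of $L^q$ are $\norm{\cdot}$, $\norm{\cdot}_*$ and
$\abs{\cdot}_q$. The duality pairing $\scp{\cdot,\cdot}$ extends the
scalar product $(\cdot,\cdot)_2$ of $L^2$. We also write $\norm{\cdot}$
for operator norms and for the norms of the Hilbert space
$X:=H^1\times\dR$ and of $X^*=H^{-1}\times\dR$.

Translations act isometrically on $H^1$ and, by duality, on $H^{-1}$.
Similarly, multiplication by a smooth function $\chi$ with
$0\le\chi\le1$ has norm at most $1+\abs{\nabla\chi}_\infty$ on both
spaces.

From now on we assume the hypotheses of Theorem~\ref{thm:main}, and $z$
is the function from Definition~\ref{def:nondegenerate}.

\section{Some preliminary results}
\label{sec:preliminaries}

By \ref{h3}, for every $\eta>0$ there is $C_\eta$ such that
\begin{equation}
  \label{eq:growth}
  \abs{f(s)}\le\eta\abs{s}+C_\eta\abs{s}^{p-1}\qquad\text{for }s\in\dR.
\end{equation}
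For $(u,\lambda)\in X$ we define $E(u,\lambda)\in H^{-1}$ and the
symmetric operator $B(u,\lambda)\in\cL(H^1,H^{-1})$ by
\begin{equation*}
  E(u,\lambda):=-\Delta u+(V-\lambda)u-f(u),\qquad
  B(u,\lambda):=-\Delta+V-\lambda-f'(u).
\end{equation*}
The first lemma is the textbook fact that $\Phi$ is of class $C^2$. We
include the proof for completeness.

\begin{lemma}
  \label{lem:C1}
  The map $B\colon X\to\cL(H^1,H^{-1})$ is continuous, and $E$ is of
  class $C^1$ with $\partial_uE=B$.
\end{lemma}

\begin{proof}
  Write $f'=g_1+g_2$ with continuous functions such that $g_1$ has
  compact support and $\abs{g_2(s)}\le C\abs{s}^{p-2}$. Then
  $\abs{g_1(s)-g_1(t)}\le\eta+C_\eta\abs{s-t}^{p-2}$ for every
  $\eta>0$. The inequalities of H\"older and Sobolev give
  \begin{equation*}
    \norm{B(\tilde u,\lambda)-B(u,\lambda)}
    \le\eta+C'_\eta\abs{\tilde u-u}_p^{p-2}
    +C'\abs{g_2(\tilde u)-g_2(u)}_{p/(p-2)}.
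  \end{equation*}
  The last two terms tend to $0$ as $\tilde u\to u$ in $H^1$, by
  dominated convergence. Hence $B$ is continuous, and the identity
  $f(u+w)-f(u)=\int_0^1f'(u+tw)w\dint t$ yields the rest.
\end{proof}

By \ref{h2} we have, for $b\in\dZ^N$,
\begin{equation}
  \label{eq:equivariance}
  E(\cT_bu,\lambda)=\cT_bE(u,\lambda),\qquad
  B(\cT_bu,\lambda)=\cT_bB(u,\lambda)\cT_{-b}.
\end{equation}
In particular, all the operators $B(\cT_b\olu,\olambda)$ are
isomorphisms, and their inverses have the same norm $M$.

For part \ref{positivity} we need two standard properties of solutions
$u\in H^1$ of $E(u,\lambda)=0$. First, $u\in C^1(\dR^N)$. Indeed,
$u\in L^q_{\mathrm{loc}}$ for all $q<\infty$, by Sobolev's embedding if
$N\le2$ and by the Br\'ezis--Kato lemma \cite[Lemma~B.3]{St} if
$N\ge3$, and interior $W^{2,q}$-regularity applies. Second, if $u\ge0$
and $u\not\equiv0$, then $u>0$. This follows from Harnack's inequality
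\cite[Theorem~8.20]{GT}, because $u$ solves a linear equation
$-\Delta u+c(x)u=0$ with locally bounded $c$.

\begin{lemma}
  \label{lem:coercive}
  Put $A:=-\Delta+V-\olambda$. If $\olu>0$, then there is $\gamma>0$
  such that $\scp{Aw,w}\ge\gamma\norm{w}^2$ for all $w\in H^1$.
\end{lemma}

\begin{proof}
  Let $w,\zeta\in C_c^\infty$ with $\zeta=1$ on the support of $w$, and
  put $\olu_b:=\cT_b\olu$ for $b\in\dZ^N$. As $\abs{b}\to\infty$ we
  have $\zeta\olu_b\to0$ in $H^1$. So, by Lemma~\ref{lem:C1},
  \begin{equation*}
    B(t\olu_b,\olambda)w=B(t\zeta\olu_b,\olambda)w\to Aw
    \qquad\text{in $H^{-1}$, uniformly in $t\in[0,1]$.}
  \end{equation*}
  Taking $t=1$ gives $\norm{w}\le M\norm{Aw}_*$. Moreover,
  $\int_0^1f'(ts)\dint t=f(s)/s$ and $A\olu_b=f(\olu_b)$, so
  \begin{equation*}
    \int_0^1\scp{B(t\olu_b,\olambda)w,w}\dint t
    =\scp{Aw,w}-\Bigl\langle A\olu_b,\frac{w^2}{\olu_b}\Bigr\rangle
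    =\int_{\dR^N}\Bigl\lvert\nabla w-\frac{w}{\olu_b}\nabla\olu_b
    \Bigr\rvert^2\ge0.
  \end{equation*}
  In the limit, $\scp{Aw,w}\ge0$. Both inequalities extend to
  $w\in H^1$ by density. The Cauchy--Schwarz inequality for the
  nonnegative form $\scp{A\,\cdot,\cdot}$ now yields
  $\norm{w}^2\le M^2\norm{Aw}_*^2\le M^2\norm{A}\scp{Aw,w}$.
\end{proof}

Finally, the solutions of $(P_\alpha)$ are the zeros of the $C^1$-map
\begin{equation*}
  G\colon X\to X^*,\qquad
  G(u,\lambda):=\bigl(E(u,\lambda),\tfrac12(\alpha-\abs{u}_2^2)\bigr),
\end{equation*}
which is the derivative of the extended Lagrangian
$\Phi(u)-\frac\lambda2(\abs{u}_2^2-\alpha)$. The derivative of $G$ is
the symmetric operator
\begin{equation}
  \label{eq:DG}
  \rmD G(u,\lambda)(w,\mu)=\bigl(B(u,\lambda)w-\mu u,\,-(u,w)_2\bigr).
\end{equation}

\section{Gluing truncated bumps under the $L^2$-constraint}
\label{sec:gluing}

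In this section we prove Theorem~\ref{thm:main}. Fix
$\theta\in C_c^\infty$ with $0\le\theta\le1$, $\theta(x)=1$ for
$\abs{x}\le1$ and $\theta(x)=0$ for $\abs{x}\ge2$. Given
$a\in(\dZ^N)^n$ with $r:=d(a)/8\ge1$, we define truncated bumps and
their sum by
\begin{equation*}
  \varphi(x):=\theta\Bigl(\frac xr\Bigr)\olu(x),\qquad
  \varphi_i:=\cT_{a^i}\varphi,\qquad v:=\sum_{i=1}^n\varphi_i,
\end{equation*}
and a partition of unity by
\begin{equation*}
  \chi_i(x):=\theta\Bigl(\frac{x-a^i}{2r}\Bigr)\quad\text{for }i<n,
  \qquad\chi_n:=1-\sum_{i<n}\chi_i.
\end{equation*}
The open balls of radius $4r$ around the points $a^i$ are disjoint, and
$\varphi_i$ vanishes outside the ball of radius $2r$ around $a^i$.
Hence $0\le\chi_i\le1$ and
\begin{equation}
  \label{eq:local}
  \chi_i\varphi_i=\varphi_i,\qquad\chi_i\varphi_j=0\quad\text{for }j\neq i.
\end{equation}
Moreover, $\abs{\nabla\chi_i}_\infty\to0$ and $\norm{\varphi-\olu}\to0$
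as $d(a)\to\infty$. Below, no constant depends on $a$.

We compare the linearization near $v$ with the isomorphisms
$B_i:=B(\cT_{a^i}\olu,\olambda)$.

\begin{lemma}
  \label{lem:local}
  For $i=1,\dots,n$ we have
  \begin{equation*}
    \norm{\chi_iB(v+h,\lambda)-B_i\chi_i}\to0
    \qquad\text{as }\ \frac1{d(a)}+\norm{h}+\abs{\lambda-\olambda}\to0.
  \end{equation*}
\end{lemma}

\begin{proof}
  By \eqref{eq:local}, $v=\varphi_i$ wherever $\chi_i\neq0$. Therefore
  \begin{equation*}
    \chi_iB(v+h,\lambda)-B_i\chi_i
    =\chi_i\bigl(B(\varphi_i+h,\lambda)-B_i\bigr)+(\chi_iB_i-B_i\chi_i).
  \end{equation*}
  By \eqref{eq:equivariance} and the continuity of $B$ at
  $(\olu,\olambda)$,
  \begin{equation*}
    \norm{B(\varphi_i+h,\lambda)-B_i}
    =\norm{B(\varphi+\cT_{-a^i}h,\lambda)-B(\olu,\olambda)}\to0.
  \end{equation*}
  Only the Laplacian contributes to the commutator. Its norm tends to
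  $0$ because, for $w,\psi\in H^1$,
  \begin{equation*}
    \scp{(\chi_iB_i-B_i\chi_i)w,\psi}
    =\int_{\dR^N}\nabla\chi_i\cdot(\psi\nabla w-w\nabla\psi)
    \le\abs{\nabla\chi_i}_\infty\norm{w}\,\norm{\psi}.
    \qedhere
  \end{equation*}
\end{proof}

\begin{lemma}
  \label{lem:inverse}
  There is $K>0$ such that, for large $d(a)$, the operator
  $L_a:=\rmD G(v,\olambda)$ is invertible and $\norm{L_a^{-1}}\le K$.
\end{lemma}

\begin{proof}
  Let $\norm{(w,\mu)}=1$, and put $(g,t):=L_a(w,\mu)$ and
  $\rho:=\norm{(g,t)}$. By \eqref{eq:DG},
  \begin{equation*}
    B(v,\olambda)w=\mu v+g,\qquad(v,w)_2=-t.
  \end{equation*}
  The following error terms are uniform in $(w,\mu)$, and $o(1)$ refers
  to $d(a)\to\infty$. Multiply the first equation by $\chi_i$. Since
  $\chi_iv=\varphi_i=\cT_{a^i}\olu+o(1)$, Lemma~\ref{lem:local} gives
  $B_i(\chi_iw)=\mu\cT_{a^i}\olu+O(\rho)+o(1)$ in $H^{-1}$. Applying
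  $B_i^{-1}$, whose norm is $M$, we get
  \begin{equation}
    \label{eq:pieces}
    \chi_iw=\mu\cT_{a^i}z+O(\rho)+o(1)\qquad\text{in }H^1.
  \end{equation}
  Insert this into the second equation, using \eqref{eq:local}:
  \begin{equation*}
    -t=\sum_{i=1}^n(\varphi_i,\chi_iw)_2=n\mu\,(\olu,z)_2+O(\rho)+o(1).
  \end{equation*}
  As $(\olu,z)_2\neq0$, it follows that $\mu=O(\rho)+o(1)$. Summing
  \eqref{eq:pieces} over $i$ then gives $w=O(\rho)+o(1)$. Thus
  $1\le C\rho+o(1)$ for some constant $C$, and $\rho\ge1/K$ with
  $K:=2C$ when $d(a)$ is large.

  So $L_a$ is injective and has closed range. Since $L_a$ is symmetric,
  the annihilator of its range is its kernel. Hence $L_a$ is onto, and
  $\norm{L_a^{-1}}\le K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  \textbf{\ref{existence} and \ref{uniqueness}:} Put
  $\xi_a:=(v,\olambda)$. The functions $\varphi_i$ do not overlap and
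  $f(0)=0$. Hence, as $d(a)\to\infty$,
  \begin{equation}
    \label{eq:residual}
    G(\xi_a)=\Bigl(\sum_{i=1}^n\cT_{a^i}E(\varphi,\olambda),\
    \tfrac12\bigl(\alpha-n\abs{\varphi}_2^2\bigr)\Bigr)\to0,
  \end{equation}
  because $\varphi\to\olu$, $E(\olu,\olambda)=0$ and
  $n\abs{\olu}_2^2=\alpha$.

  Summing over $i$ in Lemma~\ref{lem:local} shows that
  $B(v+h,\lambda)-\sum_iB_i\chi_i\to0$ in the limit considered there.
  The sum does not depend on $(h,\lambda)$, so also
  $B(v+h,\lambda)-B(v,\olambda)\to0$. By \eqref{eq:DG} there is
  therefore $\delta>0$ such that, for all large $d(a)$,
  \begin{equation*}
    \norm{\rmD G(\xi)-L_a}\le\frac1{2K}\qquad
    \text{on }U_a:=\{\xi\in X\mid\norm{\xi-\xi_a}\le\delta\}.
  \end{equation*}
  By Lemma~\ref{lem:inverse}, the map $\xi\mapsto\xi-L_a^{-1}G(\xi)$
  has Lipschitz constant at most $1/2$ on $U_a$. It moves the center
  $\xi_a$ by at most $K\norm{G(\xi_a)}$, which is less than $\delta/2$
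  for large $d(a)$ by \eqref{eq:residual}. So it is a contraction of
  $U_a$ into itself. Consequently $G$ has exactly one zero
  $(u_a,\lambda_a)$ in $U_a$, and
  \begin{equation}
    \label{eq:convergence}
    \norm{(u_a-v,\lambda_a-\olambda)}\le2K\norm{G(\xi_a)}\to0
    \qquad\text{as }d(a)\to\infty.
  \end{equation}
  Since $\norm{v-\sum_i\cT_{a^i}\olu}\le n\norm{\varphi-\olu}\to0$,
  this proves \ref{existence}. For the same reason, if
  $\eps\le\eps_0:=\delta/2$ and $d(a)$ is large, every pair satisfying
  \eqref{eq:close} lies in $U_a$. This proves \ref{uniqueness}.

  \textbf{\ref{positivity}:} Let $\olu>0$ and put $y:=\min\{u_a,0\}$.
  Since $v\ge0$, we have $\abs{y}\le\abs{u_a-v}$ pointwise. Test the
  equation for $u_a$ with $y$. By Lemma~\ref{lem:coercive},
  \eqref{eq:growth} with $\eta=\gamma/2$, and Sobolev's inequality,
  \begin{align*}
    \gamma\norm{y}^2\le\scp{Ay,y}
    &=(\lambda_a-\olambda)\abs{y}_2^2+\int_{\dR^N}f(y)y\\
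    &\le\Bigl(\abs{\lambda_a-\olambda}+\frac\gamma2
      +C\abs{u_a-v}_p^{p-2}\Bigr)\norm{y}^2.
  \end{align*}
  By \eqref{eq:convergence} the last factor in parentheses is less than
  $\gamma$ for large $d(a)$, and then $y=0$. Thus $u_a\ge0$. As
  $\abs{u_a}_2^2=\alpha>0$, Harnack's inequality gives $u_a>0$.
\end{proof}

\end{document}
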